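\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathrm{A}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sp}{\mathfrak{S}_p}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Minimum periods and a recursion for Adams operations on Green rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group of exponent $e$ with cyclic Sylow $p$-subgroups, and let $K$ be a field of characteristic $p$. Bryant and Johnson showed that the Adams operations $\psi_\Lambda^n$ and $\psi_S^n$ on the Green ring of $KG$ are periodic in $n$, and conjectured that each minimum period is $e$ or $2e$. We prove the conjecture and find both periods exactly. When $G$ is a cyclic $p$-group and $p$ is odd we also determine all of the operations. Together with the theorem of Himstedt and Symonds for $p=2$, this gives a recursive description of the exterior and symmetric powers of all modules for cyclic $p$-groups.
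\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $K$ a field of prime characteristic $p$. All modules will be finite-dimensional. Direct sums and tensor products of $KG$-modules are recorded in the Green ring $R_{KG}$. Exterior and symmetric powers give rise to additive maps $\psi_\Lambda^n$ and $\psi_S^n$ on this ring, the Adams operations, from which the powers can be recovered by Newton's identities.

Bryant and Johnson \cite{BJ2} proved that each of these two sequences of maps is periodic in $n$ precisely when a Sylow $p$-subgroup $C$ of $G$ is cyclic. They found the minimum periods for $G=C$, showed that in general they are multiples of the exponent $e$ of $G$, and conjectured that they are always $e$ or $2e$. For $|C|=p$ the upper bound is an earlier result of Bryant (see \cite[Section 7]{BJ2}). In Section 3 we prove the conjecture and decide between the two values. Suppose that $C\neq1$ and put $d=|N_G(C):C_G(C)|$. Then $\psi_S^n$ has minimum period $\lcm(e,2d)$. The minimum period of $\psi_\Lambda^n$ is the same when $p$ is odd, and is twice as large when $p=2$.

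One would also like to know the operations within a period. For $G=C$ this amounts to decomposing the exterior and symmetric powers of the indecomposable modules $V_r$. Almkvist and Fossum \cite{AF} did so for $|C|=p$. Kouwenhoven \cite{Ko} found recursions for the exterior powers of $V_{p^j\pm1}$, Hughes and Kemper \cite{HK} treated powers of degree less than $p$, and Bryant and Johnson \cite{BJ1} determined the Adams operations of degree prime to $p$. Symonds \cite{Sy} reduced symmetric powers to exterior powers, and Himstedt and Symonds \cite{HS} solved the problem for $p=2$. To our knowledge, the case of odd $p$, with $|C|>p$ and degree at least $p$, has remained open. Theorem \ref{recursion} settles it by a recursion for $\psi_\Lambda^{p^i}(V_r)$. This second result concerns cyclic $p$-groups only: for other groups we find the periods but not the operations.

The recursion is stated in Section 4 and proved in Sections 5--7. The proof uses semisimplification \cite{BC,EO}, the Verlinde category \cite{Os}, and the alternating powers studied in \cite{CEO}. The semisimplification for a cyclic $p$-group is described in \cite{CEO2}, although we do not need that description. We restrict to the subgroup of order $p$ and semisimplify; functors of this kind appear in \cite{OTI}. The main new step is that this functor turns an exterior algebra into the tensor product of two alternating algebras, generated in degrees $1$ and $p$.

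\section{Preliminaries}

For a $KG$-module $V$ put $\Lambda(V,t)=\sum_n\Lambda^n(V)t^n$ and $S(V,t)=\sum_nS^n(V)t^n$. The Adams operations are defined by
\begin{equation}\label{def}
\sum_{n\geq1}(-1)^{n-1}\psi_\Lambda^n(V)t^n=t\frac{d}{dt}\log\Lambda(V,t),\qquad
\sum_{n\geq1}\psi_S^n(V)t^n=t\frac{d}{dt}\log S(V,t).
\end{equation}
They preserve the dimension map $\delta$ and commute with restriction, inflation and extension of scalars. Extension of scalars is injective on Green rings. If $\dim E=1$, both operations of degree $n$ satisfy $\psi(EV)=E^n\psi(V)$. We write $\Omega$ for the Heller translate and $U\simeq V$ for isomorphism up to projective summands. Results of \cite{BJ2} are numbered as in the arXiv version.

\begin{proposition}[\cite{Br}; see {\cite[Proposition 2.1]{BJ2}}]\label{bryant}
Let $p\nmid k$. Then $\psi_\Lambda^k=\psi_S^k$; call this map $\psi^k$. We have $\psi_\Lambda^{kn}=\psi^k\circ\psi_\Lambda^n$ for all $n$, and $\psi^k(V)$ is an integral combination of summands of $V^{\otimes k}$.
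\end{proposition}

Let $C=\langle g\rangle$ be a cyclic $p$-group of order $q$. Its indecomposable modules are $V_1,\dots,V_q$, where $\dim V_r=r$, and we set $V_r=0$ for $r\leq0$. For $q>1$ let $\tilde C$ be the subgroup of index $p$. The modules $V_r$ with $p\mid r$ are those induced from $\tilde C$, and they span an ideal $I$ of $R_{KC}$.

\begin{proposition}\label{cyclic}
Let $q>1$. The following hold on $R_{KC}$.

\noindent{\rm(i)} For $p\nmid k$ we have $\psi^k=\psi^{k+2p}$, and $\psi^k$ is the identity if $p=2$ {\rm\cite[Theorem 3.3, Corollary 3.5]{BJ1}}.

\noindent{\rm(ii)} $\psi_\Lambda^{n+2q}=\psi_\Lambda^n$ for all $n$, and $\psi_\Lambda^{2q}=\delta$ {\rm\cite[Theorem 4.8]{BJ2}}.

\noindent{\rm(iii)} $\Lambda^n(V_q)\in I$ for $0<n<q$. If $p=2$, the multiplicity of $V_1$ in $\psi_\Lambda^n(V_q)$ is $(-1)^{n/q}q$ when $q\mid n$ and is $0$ otherwise {\rm\cite[Lemmas 4.3, 4.4]{BJ2}}.
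\end{proposition}

Next let $F=C\rtimes H$, where $H$ is cyclic of order $m$ prime to $p$, and let $K$ be algebraically closed. Regard $KC$ as a $KF$-module with $H$ acting by conjugation, and let $J_r$ be its quotient of dimension $r$. The indecomposable $KF$-modules are the $EJ_r$ with $\dim E=1$ (see \cite[Section 5]{BJ2}). The composition factors of $J_r$ are $1,W,\dots,W^{r-1}$, where $W=\mathrm{rad}\,KC/\mathrm{rad}^2KC$. The order $d_F$ of $W$ equals $|H:C_H(C)|$ and divides $p-1$; we take $d_F=1$ if $q=1$. The $EJ_r$ with $p\mid r$ span an ideal, and $\approx$ denotes congruence modulo this ideal. For $F=C$ it is congruence modulo $I$, and $K$ may then be arbitrary.

\begin{proposition}\label{hypo}
{\rm(i)} If $q>1$, $A\approx0$ and $A$ restricts to zero on $\tilde CH$, then $A=0$ {\rm\cite[Lemmas 4.1, 5.4]{BJ2}}.

\noindent{\rm(ii)} Let $\pi$ be divisible by $p$ and $m$. Suppose that $\psi^k=\psi^{k+\pi}$ for all $k$ prime to $p$, on the Green ring of every subgroup of $F$. Then $\psi_S^n=\psi_S^{n+q\pi/p}$ on $R_{KF}$ for all $n$ {\rm\cite[Proposition 5.5]{BJ2}}.
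\end{proposition}

\section{Minimum periods}

We begin with the group $F$ over an algebraically closed field. The first lemma locates the composition factors of the summands of a tensor product. For related results on repeated Jordan blocks see \cite{GPX}.

\begin{lemma}\label{centred}
Let $p$ be odd and $q>1$. If $EJ_t$ is a summand of $J_r\otimes J_s$ and $p\nmid t$, then $r+s-1-t$ is even and $E=W^{(r+s-1-t)/2}$.
\end{lemma}

\begin{proof}
Choose a generator $z$ of $\mathrm{rad}\,KC$ that spans a copy of $W$. Then $J_r\otimes J_s$ is the algebra $B=K[z_1,z_2]/(z_1^r,z_2^s)$, and $z$ acts as multiplication by $z_1+z_2+z_1z_2f$ for some $f$. Replacing $f$ by its component of weight $W^{-1}$, we may assume that the unit $1+z_1f$ is $H$-invariant. Replace $z_2$ by $(1+z_1f)z_2$. Now $z$ acts as $z_1+z_2$, and $H$ acts on the homogeneous component $B_i$ through $W^i$.

Decompose $B$ into graded cyclic $K[z]$-modules. Since $B/zB\cong K[z_2]/(z_2^{\min(r,s)})$, exactly one summand is generated in each degree $i<\min(r,s)$. It is isomorphic to $W^iJ_{t_i}$, where $t_i$ is the least $t$ such that $z^t$ kills an element of $B_i\setminus zB$. Multiplication by $z_2$ shows that $t_{i+1}\leq t_i$.

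Define $y$ on $B$ by
$$y(z_1^az_2^b)=a(r-a)z_1^{a-1}z_2^b+b(s-b)z_1^az_2^{b-1}.$$
Then $zy-yz$ acts on $B_j$ as the scalar $2j+2-r-s$. The projection onto a summand commutes with $z$, so $zy-yz$ has trace zero on that summand. Thus $p$ divides $t_i(2i+t_i+1-r-s)$. If $t_i=t_{i+1}$ it follows that $p\mid t_i$. Hence a dimension $t$ prime to $p$ occurs for at most one $i$.

Multiplication into $B_{r+s-2}$ is a perfect pairing, so the family of summands is symmetric under the reflection $j\mapsto r+s-2-j$ of degrees. The unique summand of dimension $t$ therefore satisfies $i+(i+t-1)=r+s-2$.
\end{proof}

\begin{lemma}\label{coprime}
If $\pi$ is divisible by $p$, $m$ and $2d_F$, then $\psi^k=\psi^{k+\pi}$ on $R_{KF}$ whenever $p\nmid k$.
\end{lemma}

\begin{proof}
Since $E^m=1$ for one-dimensional $E$, it suffices to consider the modules $J_r$. The case $q=1$ is clear. If $p=2$ then $F=C\times H$, and Proposition \ref{cyclic}(i) applies.

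Let $p$ be odd and $q>1$. By Lemma \ref{centred} and induction on $k$, any indecomposable summand of $J_r^{\otimes k}$ whose dimension $t$ is prime to $p$ is $W^{(k(r-1)+1-t)/2}J_t$. Proposition \ref{bryant} and restriction to $C$ give
$$\psi^k(J_r)\approx\sum_{p\nmid t}\alpha_t\,W^{(k(r-1)+1-t)/2}J_t,$$
where $\alpha_t$ is the multiplicity of $V_t$ in $\psi^k(V_r)$. By Proposition \ref{cyclic}(i), and because $d_F\mid\pi/2$, the right side is unchanged when $k$ is replaced by $k+\pi$. The lemma follows from Proposition \ref{hypo}(i) by induction on $q$.
\end{proof}

\begin{proposition}\label{upper}
Let $N$ be divisible by $q$, $m$ and $2d_F$. On $R_{KF}$ we have $\psi_S^{n+N}=\psi_S^n$. Also $\psi_\Lambda^{n+N}=\psi_\Lambda^n$ if $p$ is odd, and $\psi_\Lambda^{n+2N}=\psi_\Lambda^n$ if $p=2$.
\end{proposition}

\begin{proof}
The case $q=1$ is clear, so let $q>1$. Lemma \ref{coprime} applies to every subgroup of $F$ with $\pi=\lcm(p,m,2d_F)$, and $q\pi/p$ divides $N$. Proposition \ref{hypo}(ii) gives the first statement. For $p=2$ the statement about $\psi_\Lambda^n$ follows from Proposition \ref{cyclic}(ii), since $F=C\times H$.

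For odd $p$ we adapt the proof of \cite[Theorem 4.8]{BJ2}. If $q\nmid n$, write $n=p^ik$ with $p\nmid k$. Then $\pi\mid N/p^i$, so
$$\psi_\Lambda^{n+N}=\psi^{k+N/p^i}\circ\psi_\Lambda^{p^i}=\psi^k\circ\psi_\Lambda^{p^i}=\psi_\Lambda^n.$$
Let $V$ be indecomposable of dimension $r$. If $r<q$, then for $n\geq q$ we have
$$\psi_\Lambda^n(V)=\sum_{j=1}^r(-1)^{j+1}\psi_\Lambda^{n-j}(V)\Lambda^j(V),$$
and induction on $n$ gives $\psi_\Lambda^{n+N}(V)=\psi_\Lambda^n(V)$ for all $n$. If $r=q$, Proposition \ref{cyclic}(iii) gives $\Lambda(V,t)\approx1+Et^q$ with $\dim E=1$. Thus $\psi_\Lambda^n(V)\approx qE^{n/q}$ when $q\mid n$. As $m\mid N/q$, we obtain $\psi_\Lambda^{n+N}(V)\approx\psi_\Lambda^n(V)$. Equality follows from Proposition \ref{hypo}(i) by induction on $q$.
\end{proof}

\begin{theorem}\label{periods}
Let $K$ be any field of prime characteristic $p$. Let $G$ be a finite group of exponent $e$ with a cyclic Sylow $p$-subgroup $C\neq1$, and put $d=|N_G(C):C_G(C)|$. Let $\lambda$ and $\sigma$ be the minimum periods of $\psi_\Lambda^n$ and $\psi_S^n$ on $R_{KG}$.

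\noindent{\rm(i)} If $p$ is odd then $\lambda=\sigma=\lcm(e,2d)$. This is $2e$ if $e/d$ is odd, and $e$ otherwise.

\noindent{\rm(ii)} If $p=2$ then $\lambda=2e$ and $\sigma=e$.
\end{theorem}

\begin{proof}
The group $N_G(C)/C_G(C)$ is cyclic of order dividing $p-1$. Hence $d\mid e$, and $d=1$ when $p=2$.

For the upper bounds we may extend $K$ to its algebraic closure. By Conlon's theorem \cite[Corollary 5.6.9]{Be}, elements of $R_{KG}$ are detected by restriction to the subgroups $F=D\rtimes H$ with $D\leq C$ and $H$ a cyclic $p'$-group. Both $|D|$ and $|H|$ divide $e$. The Frattini argument gives $N_G(D)=C_G(D)N_G(C)$, so $d_F\mid d$. Thus Proposition \ref{upper} applies to every such $F$ with $N=\lcm(e,2d)$.

For the lower bounds, $e$ divides $\lambda$ and $\sigma$ by \cite[Proposition 7.2]{BJ2}. If $p=2$, restrict the regular module to $C$. Proposition \ref{cyclic}(iii) shows that $2|C|$ divides $\lambda$, and so $2e\mid\lambda$.

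Let $p$ be odd and let $\pi$ be $\lambda$ or $\sigma$. Then $p\mid\pi$ and $\psi^{\pi+1}(\Omega K)=\Omega K$. By Proposition \ref{bryant}, the non-projective indecomposable module $\Omega K$ is a summand of $(\Omega K)^{\otimes(\pi+1)}\simeq\Omega^{\pi+1}K$. Hence $\Omega^\pi K\cong K$. Choose a $p'$-element $h$ whose image generates $N_G(C)/C_G(C)$. Extend scalars and restrict to $F=C\langle h\rangle$, for which $d_F=d$. Over $F$ we have $\Omega K=WJ_{q-1}$ and $\Omega^2K=W^q=W$, where $q=|C|\geq3$. Therefore $2d\mid\pi$.
\end{proof}

If $p\nmid|G|$ both periods are $e$, by \cite[Proposition 7.1]{BJ2}. Thus the conjecture of Bryant and Johnson holds in all cases. For example, with $p=3$ the cyclic and dihedral groups of order $18$ both have exponent $18$, and their periods are $18$ and $36$ respectively.

\section{The Adams operations for a cyclic $p$-group}

From now on $p$ is odd and $C$ is a cyclic $p$-group of order $q$. When $q>1$, let $P$ be the subgroup of order $p$, and put
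$$C'=C/P,\qquad q'=q/p,\qquad \eps=V_q-V_{q-1}.$$
Then $\eps^2=1$, and we regard $R_{KC'}$ as a subring of $R_{KC}$ by inflation. For $1\leq c\leq p-1$ and $0\leq a\leq p$ let
$$c*a=\{c':\ |c-a|<c'<\min(c+a,\,2p-c-a),\ \ c'\not\equiv c+a \pmod 2\}.$$
This set is empty for $a=0$ and for $a=p$, and
\begin{equation}\label{count}
\sum_{c'\in c*a}c'+p\max(c+a-p,0)=ca.
\end{equation}

We define elements $\Theta_i(c,r)$ of $R_{KC}$, for $c\leq p-1$ and $0\leq r\leq q$, by recursion on $q$. They are zero if $i=0$, $c\leq0$ or $r=0$. Let $i,c\geq1$. For $q=1$ put $\Theta_i(c,1)=cV_1$. For $q>1$ form the elements
\begin{equation}\label{Xi}
\Xi_i(c,a,s)=\sum_{c'\in c*a}\Theta_i(c',s)+p\,\Theta_{i-1}(c+a-p,s)
\end{equation}
of $R_{KC'}$. Write
\begin{equation}\label{digits}
r=bq'+s,\qquad 0\leq b\leq p-1,\quad 0\leq s\leq q',
\end{equation}
and put
\begin{equation}\label{Theta}
\begin{split}
\Theta_i(c,r)={}&\eps^{b}\,\Xi_i(c,b+1,s)+\eps^{b-1}\,\Xi_i(c,b,q'-s)\\
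&+[i=1]\,p\,\eps^{c-1}V_{r-(p-c)q'}.
\end{split}
\end{equation}
Here $[i=1]$ is $1$ if $i=1$ and $0$ otherwise. When $r$ has two expressions \eqref{digits}, they give the same value.

\begin{theorem}\label{recursion}
Let $p$ be odd. Then $\psi_\Lambda^{p^i}(V_r)=\Theta_i(1,r)$ in $R_{KC}$, for all $i\geq1$ and $1\leq r\leq q$.
\end{theorem}

\begin{corollary}
For every cyclic $p$-group with $p$ odd, all of $\psi_\Lambda^n(V_r)$, $\psi_S^n(V_r)$, $\Lambda^n(V_r)$ and $S^n(V_r)$ are given by explicit recursions in the Green ring.
\end{corollary}

\begin{proof}
If $n=p^ik$ with $p\nmid k$, then $\psi_\Lambda^n=\psi^k\circ\psi_\Lambda^{p^i}$, and $\psi^k$ is given by \cite[Theorem 4.7]{BJ1}. The operation $\psi_S^n$ is expressed in terms of $\psi_\Lambda^n$ by \cite[Theorem 6.2]{BJ2}. The powers are then obtained from \eqref{def}.
\end{proof}

For example, with $p=3$ and $q=9$ the theorem gives
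$$\psi_\Lambda^3(V_4)=2V_9-2V_8+2V_3-2V_2,\qquad \psi_\Lambda^3(V_5)=4V_7-4V_6+V_1.$$
These can be checked directly, using $\Lambda^3(V_4)=V_4$ and $\Lambda^3(V_5)=\Lambda^2(V_5)$. For all odd $p$ it gives $\psi_\Lambda^{p^i}(V_{q'+1}-V_{q'-1})=2\eps$, in agreement with \cite[Theorem 3.5]{Ko}.

As in \cite{Sy,HS}, it is enough to work modulo induced modules.

\begin{lemma}\label{reduce}
Theorem \ref{recursion} holds provided that $\psi_\Lambda^{p^i}(V_r)\approx\Theta_i(1,r)$ for all $q>1$.
\end{lemma}

\begin{proof}
The theorem is trivial for $q=1$. By Proposition \ref{hypo}(i) and induction on $q$, it suffices to show that the linear maps $V_r\mapsto\Theta_i(c,r)$ commute with restriction to $\tilde C$. For $q=p$ this says that $\Theta_i(c,r)$ has dimension $cr$, which follows from \eqref{count}.

Let $q>p$ and use a tilde for $\tilde C$-modules. The restriction of $V_s$ is $\sum_{j=1}^p\tilde V_{s_j}$, where the $s_j$ have sum $s$ and differ by at most one. Then $V_{q'-s}$ restricts to $\sum_j\tilde V_{q'/p-s_j}$. For every integer $k<p$ the module $V_{kq'+s}$ restricts to $\sum_j\tilde V_{kq'/p+s_j}$. Also $\eps$ restricts to $\tilde\eps$. By induction, the restriction of \eqref{Theta} is the sum over $j$ of the same formula for $\tilde C$ and $bq'/p+s_j$.
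\end{proof}

\section{Alternating powers}

The ring $R_{KC}$ and its Adams operations do not depend on $K$, so we now take $K=\mathbb F_p$. Tensor categories are abelian, rigid and symmetric. Tensor functors are exact and symmetric monoidal, and hence faithful.

Let $\cN$ be the ideal of $\Rep C$ generated by the non-isomorphisms between indecomposable modules and the identity maps of the $V_r$ with $p\mid r$. It is a tensor ideal, and the quotient $\cS(C)$ is a semisimple tensor category \cite{BC,EO}. Its simple objects are the $V_r$ with $p\nmid r$, and its Grothendieck ring is $R_{KC}/I$. The quotient functor $\Sigma$ is symmetric monoidal but is not exact for $q>1$.

Put $\cV=\cS(P)$, $L_a=\Sigma V_a$ and $\theta=L_{p-1}$. Thus $L_0=L_p=0$, $\theta^2=1$ and $\theta L_a=L_{p-a}$. We use the following facts about $KP$-modules \cite{AF,HK}, valid for $1\leq b\leq p$ and $1\leq c\leq p-1$:
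\begin{gather}
L_cL_b=\sum_{c'\in c*b}L_{c'},\qquad \Sigma\,\psi_\Lambda^p(V_c)=c(-\theta)^{c-1},\label{fusion}\\
S^p(V_b)\simeq K,\qquad S^n(V_b)\simeq0\quad(p-b<n<p).\label{sym}
\end{gather}
The second equation of \eqref{fusion} is read off from the Gaussian polynomial formula $\Sigma\Lambda(V_c,t)=\prod_{j=0}^{c-1}(1+\zeta^{c-1-2j}t)$, where $L_2=\zeta+\zeta^{-1}$ and $\theta=-\zeta^p$.

The letter $\cK$ denotes a Deligne power $\cV^{\boxtimes j}$ with $j\geq0$, and $\beta:\cK\to\cV$ is the tensor functor that multiplies the factors. For a simple object $X=L_{a_1}\boxtimes\dots\boxtimes L_{a_j}$ write
$$\beta(X)=\bigoplus_cm_c(X)L_c,\qquad \iota_X=\theta^{a_1-1}\boxtimes\dots\boxtimes\theta^{a_j-1},\qquad\eps_X=(-1)^{\sum(a_k-1)}\iota_X.$$
If $m_c(X)\neq0$ then $c-1\equiv\sum(a_k-1)\pmod 2$. For such $c$ we have $\beta(\iota_X)=\theta^{c-1}$ and $\eps_X=(-1)^{c-1}\iota_X$.

Let $\cK(C)$ be the category of objects of $\cK$ with an action of $C$. Its indecomposable objects are the $X\otimes V_r$ with $X$ simple. We keep the notation $\cN$ and $\Sigma$ for the corresponding ideal and for the functor $\cK(C)\to\cK\boxtimes\cS(C)$.

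For an object $Z$ of a tensor category, the alternating power $\A^n(Z)$ is the image of $\ba_n=\sum_{w\in\mathfrak S_n}\mathrm{sgn}(w)w$ on $Z^{\otimes n}$ (see \cite[Section 2]{CEO}). For modules it is $\Lambda^n(Z)$. The sum $\A(Z)$ is a skew-commutative graded bialgebra, with the usual sign rule, and is a quotient of the tensor algebra $T(Z)$. The iterated coproduct $\A^n(Z)\to Z^{\otimes n}$ is the inclusion, so the primitive subobject is $Z$. The construction commutes with tensor functors, and $\A(Z\oplus Z')\cong\A(Z)\otimes\A(Z')$. In a semisimple tensor category we define additive operations $\psi_\A^n$ on the Grothendieck ring by using $\A$ in place of $\Lambda$ in \eqref{def}.

\begin{lemma}\label{duality}
For $Z$ in $\cK(C)$, the algebra $\A(Z)$ has a highest non-zero degree $\tau=\ad(Z)$. This is additive in $Z$, and $\ad(X\otimes V_r)=r\sum_cm_c(X)c$. The object $\A^\tau(Z)$ is invertible. The product $\A^k\otimes\A^{\tau-k}\to\A^\tau$ and the coproduct $\A^\tau\to\A^k\otimes\A^{\tau-k}$ are perfect.
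\end{lemma}

\begin{proof}
Forget the action, apply $\beta$, and use the formula for direct sums. This reduces us to $Z=L_c$. Now $\ba_n/n!$ is idempotent for $n\leq c$, and $\ba_n$ vanishes on $V_c^{\otimes n}$ for $n>c$. Hence $\A(L_c)=\Sigma\Lambda(V_c)$. The assertions hold for $\Lambda(V_c)$, and are preserved by $\Sigma$.
\end{proof}

For $U=V_b$ in $\Rep P$, consider the Koszul complex with terms $R^j=S^{p-j}(U)\otimes\Lambda^j(U)$ and differential $\kappa:R^j\to R^{j-1}$. It is exact. Let $Y^j$ be the kernel of $\kappa$ on $R^j$. By \eqref{sym}, $R^0\simeq K$ and $R^j$ is projective for $0<j<b$. Also $R^j=0$ for $j>b$. Hence
\begin{equation}\label{koszul}
Y^j\simeq\Omega^jK\quad(j<b),\qquad Y^j=0\quad(j\geq b),\qquad R^b\simeq\Omega^{b-1}K.
\end{equation}

Let $D$ be the $(p-2)$-dimensional heart of the permutation module $K^p$ for $\Sp$. The simple modules in the principal block of $K\Sp$ are $D_{c-1}=\Lambda^{c-1}(D)$ for $1\leq c\leq p-1$. The projective cover of $D_{c-1}$ is $Q_c=\Lambda^c(K^p)$, which is induced from $\mathrm{sgn}\boxtimes1$ on $\mathfrak S_c\times\mathfrak S_{p-c}$. All other blocks have defect zero (see \cite[Section 24]{Ja}). The next lemma is a form of the calculation of the Frobenius functor in \cite{Os,CEO}.

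\begin{lemma}\label{frobenius}
Let $X$ be simple in $\cK$. As an object with $\Sp$-action, $X^{\otimes p}$ is the sum of $\iota_X\otimes\bigoplus_cm_c(X)D_{c-1}$ and objects $X'\otimes Q$ with $Q$ projective.
\end{lemma}

\begin{proof}
We have $\mathrm{Hom}_{\Sp}(Q_c,L_a^{\otimes p})=\Sigma(\Lambda^c(V_a)\otimes S^{p-c}(V_a))$. By \eqref{sym} and \eqref{koszul}, this is $\theta^{a-1}$ if $c=a$ and is zero otherwise. So the principal block component of $L_a^{\otimes p}$ is $\theta^{a-1}\otimes D_{a-1}$, which proves the case $X=L_a$.

Taking products gives $X^{\otimes p}\simeq\iota_X\otimes M$ for some $K\Sp$-module $M$. The mixed terms in the $p$th tensor power of a direct sum are induced from $p'$-subgroups. Applying $\beta$ therefore gives $\beta(\iota_X)\otimes M\simeq\bigoplus_cm_c(X)\,\theta^{c-1}\otimes D_{c-1}$, and this identifies $M$.
\end{proof}

\begin{lemma}\label{psip}
There is an additive integer-valued function $f$ on $K\Sp$-modules, vanishing on projectives, with the following property. If $Y$ lies in $\cK\boxtimes\cS(C)$ and $Y^{\otimes p}=\bigoplus Y'\otimes M_{Y'}$, summed over simple objects $Y'$, then $\psi_\A^p(Y)=\sum f(M_{Y'})Y'$. For $X$ simple in $\cK$,
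\begin{equation}\label{base}
\psi_\A^p(X)=\eps_X\sum_cm_c(X)c.
\end{equation}
\end{lemma}

\begin{proof}
Newton's identities express $\psi_\A^p(Y)$ as an integral combination of products of alternating powers. Each product is the image on $Y^{\otimes p}$ of the skew-symmetrizer of a Young subgroup. Let $f(M)$ be the same combination of the ranks of these elements on $M$. If $M$ is projective, these ranks agree with those on its lift to characteristic zero. Then $f(M)$ is the value of the character of that lift on a $p$-cycle, which is zero.

Taking $Y=L_c$ and using \eqref{fusion} gives $f(D_{c-1})=(-1)^{c-1}c$. Now \eqref{base} follows from Lemma \ref{frobenius}.
\end{proof}

\section{The group of order $p$}

Let $\Phi:\cK(P)\to\cK\boxtimes\cV$ be the semisimplification functor. We need to retain slightly more than $\Phi$ does, so we work in $\cD=\cK(P)/\cN^2$. Projective $KP$-modules vanish in $\cD$, and $P$ acts trivially on each object of $\cD$. We also write $\Phi$ for the quotient functor $\cD\to\cK\boxtimes\cV$, whose kernel has square zero.

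\begin{lemma}\label{dual}
As a symmetric monoidal category, $\cD$ is equivalent to the following category. The objects are those of $\cK\boxtimes\cV$. A morphism $f:M\to M'$ is a pair of morphisms $f_0:M\to M'$ and $f_1:M\to L_2\otimes M'$, with $L_2$ in the last factor. The operations are
$$fh=(f_0h_0,\ f_1h_0+(1\otimes f_0)h_1),\qquad f\otimes h=(f_0\otimes h_0,\ f_1\otimes h_0+f_0\otimes h_1),$$
where $L_2$ is moved to the left by the symmetry. The associativity and symmetry constraints have second component zero, and $\Phi f=f_0$.
\end{lemma}

\begin{proof}
In $\cD$, for $1\leq a,b\leq p-1$, the space of morphisms $X\otimes V_a\to X\otimes V_b$ has dimension one if $|a-b|\leq1$ and is zero otherwise. Give $X\otimes V_a$ the parity of $a-1$, and choose for each object a decomposition into even and odd parts. By \eqref{fusion}, parity is additive on tensor products. The morphisms that preserve parity form a symmetric monoidal subcategory, which $\Phi$ maps equivalently onto $\cK\boxtimes\cV$.

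Let $u:V_2\to V_1$ be the surjection. The map $u\otimes1:V_2\otimes V_b\cong V_{b-1}\oplus V_{b+1}\to V_b$ is surjective on $V_{b+1}$. It is injective on $V_{b-1}$, because its kernel $V_b$ has simple socle. Hence every morphism that reverses parity is uniquely of the form $(u\otimes1)f_1$ with $f_1$ preserving parity. The formulae follow.
\end{proof}

For an object $M$ with $\Sp$-action, let $N(M)$ be the image of $\ba_p$, and factor $\ba_p$ as
$$M\xrightarrow{\ \mu\ }N(M)\xrightarrow{\ \nu\ }M.$$
The functor $N$ preserves monomorphisms and epimorphisms. For a $KP$-module $U$ put $E_c(U)=N(D_{c-1}\otimes U^{\otimes p})$.

\begin{lemma}\label{hooks}
Let $U=V_b$ and $1\leq c\leq p-1$. Then $E_c(U)\simeq\Omega^{c-1}V_{b+c-p}$. The maps $\mu$ and $\nu$ for $D_{c-1}\otimes U^{\otimes p}$ factor through projective $KP$-modules.
\end{lemma}

\begin{proof}
We have $N(Q_c\otimes U^{\otimes p})\cong R^{p-c}$. On $\Lambda(K^p)$, multiplication by the sum of the basis vectors and contraction with the augmentation induce, up to non-zero scalars, $\kappa$ and the de Rham differential $\partial:R^j\to R^{j+1}$. Their composite on $Q_c$ has image $D_{c-1}$. Hence $E_c(U)\cong\partial\kappa(R^{p-c})=\partial(Y^{p-c-1})$.

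In degree $p$ we have $\partial\kappa=-\kappa\partial$. By Cartier's theorem, the de Rham complex has cohomology only at $R^0$ and $R^1$, spanned by the $v^p$ and the $v^{p-1}\partial v$, and $\kappa$ matches these. The exact sequences $0\to Y^j\to R^j\to Y^{j-1}\to0$ then give the well-known exact sequence
$$0\to U\to Y^0\xrightarrow{\ \partial\ }Y^1\to\dots\to Y^{p-1}\to0$$
(see \cite[Section 4]{FS}). Let $F_j$ be the kernel of $\partial$ on $Y^j$. Then $F_0=U$, $F_{p-c}=E_c(U)$, and $F_j=0$ for $j\geq b$. This proves the lemma for $b+c\leq p$.

Let $M_j$ be $\Omega^jF_j$ without its projective summands. Recall that $\Omega^2M\simeq M$ for $KP$-modules. By \eqref{koszul}, the sequences $0\to F_j\to Y^j\to F_{j+1}\to0$ give triangles $M_{j+1}\to M_j\to K$ in the stable category, for $j<b$. If the map $M_j\to K$ is non-zero, then $M_{j+1}$ is a maximal submodule of $M_j$. Otherwise $M_{j+1}=M_j\oplus V_{p-1}$.

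If $b<p$ then $M_0=V_b$ and $M_b=0$. The dimension must therefore fall at every step, and $M_j=V_{b-j}$. If $b=p$ then $M_0=0$ and $M_1=V_{p-1}$, and the same argument applies from $j=1$. Taking $j=p-c$ gives the first assertion.

Finally, $D_{c-1}$ is both a quotient and a submodule of $Q_c$, and these maps split over $K$. So $\mu$ and $\nu$ factor, as $P$-maps, through $N(Q_c\otimes U^{\otimes p})\cong S^c(U)\otimes\Lambda^{p-c}(U)$. This is projective when $b+c>p$, by \eqref{sym}.
\end{proof}

\begin{proposition}\label{Psi}
For $Z$ in $\cK(P)$ there is a natural decomposition $\A^p(Z)=\Psi'Z\oplus\Psi Z$ in $\cD$ with these properties: $\mu$ is a split epimorphism from $Z^{\otimes p}$ onto $\Psi'Z$, and $\nu$ is a split monomorphism on $\Psi'Z$ and is zero on $\Psi Z$. The functor $\Psi$ is additive, and
\begin{equation}\label{Psiformula}
\Psi(X\otimes U)\cong\iota_X\otimes\bigoplus_cm_c(X)\Psi_c(U)
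\end{equation}
naturally in $U$, where $\Psi_c$ is the additive functor that agrees with $E_c$ on indecomposable modules. Moreover
\begin{equation}\label{top}
\ad(Z)=\ad(\Phi Z)+p\,\ad(\Phi\Psi Z).
\end{equation}
\end{proposition}

\begin{proof}
If $M$ is a summand of an object $M'\otimes K\Sp$, then $\mu$ is a split epimorphism and $\nu$ is a split monomorphism, even in $\cK(P)$. Decompose $Z$ into indecomposables $X\otimes V_b$. The preceding remark applies to the mixed terms of $Z^{\otimes p}$, and to the terms of $(X\otimes V_b)^{\otimes p}$ that come from the projective modules in Lemma \ref{frobenius}. Let $\Psi'Z$ be the sum of their contributions to $\A^p(Z)$.

The remaining contribution of $X\otimes V_b$ is $\iota_X\otimes\bigoplus_cm_c(X)E_c(V_b)$, on which $\mu$ and $\nu$ vanish in $\cD$ by Lemma \ref{hooks}. This gives the decomposition. It is natural because $\mu$ and $\nu$ are natural. The construction shows that $\Psi$ preserves direct sums and satisfies \eqref{Psiformula}.

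By Lemma \ref{hooks}, $\Phi\Psi_c(V_b)=\theta^{c-1}L_{b+c-p}$, where $L_a=0$ for $a\leq0$. Hence $\beta\Phi\Psi(X\otimes V_b)=\bigoplus_cm_c(X)L_{b+c-p}$. Now \eqref{top} follows from \eqref{count}.
\end{proof}

\begin{proposition}\label{splitting}
Let $\hat Z=Z\oplus\Psi Z$, with the summands placed in degrees $1$ and $p$. In $\cD$, the product map $\phi:T(\hat Z)\to\A(Z)$ is a split epimorphism, and there is a split monomorphism $\phi':\A(Z)\to T(\hat Z)$ with $\phi'\phi=\bigoplus_n\ba_n$. In particular there is a natural isomorphism of graded bialgebras
$$\Phi\A(Z)\cong\A(\Phi\hat Z)\cong\A(\Phi Z)\otimes\A(\Phi\Psi Z).$$
\end{proposition}

\begin{proof}
For $k<p$ the object $\A^k(Z)$ is a summand of $Z^{\otimes k}$. Proposition \ref{Psi} therefore shows that $\hat Z$ is primitive in $\A(Z)$. It also shows that the projection $\rho:\A(Z)\to\hat Z$ kills the unit and all products of terms of positive degree.

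Put $\phi'=\sum_n\rho^{\otimes n}\Delta^{(n)}$, where $\Delta^{(n)}$ is the coproduct with $n$ factors. The $n$-fold coproduct of a product of $l$ primitive terms is a signed sum over all maps $\{1,\dots,l\}\to\{1,\dots,n\}$. Only bijections survive $\rho^{\otimes n}$, and $\hat Z$ lies in odd degrees. Thus $\phi'\phi=\bigoplus_n\ba_n$. The same property of $\rho$ shows that $\phi'$ is multiplicative for the signed shuffle product, while $\phi$ is a map of bialgebras.

Let $B=\Phi\A(Z)$ and $\tau=\ad(Z)$. The image of $\Phi\phi$ is a graded subcoalgebra of $B$, and the kernel of $\Phi\phi'$ is a graded ideal. The image of $\Phi(\phi'\phi)$ is $\A(\Phi\hat Z)$, which is non-zero in degree $\tau$ by \eqref{top}. Since $B_\tau$ is invertible, it is simple. So the subcoalgebra contains $B_\tau$, and the ideal meets $B_\tau$ trivially.

The perfect pairings of Lemma \ref{duality} are preserved by $\Phi$. They force the subcoalgebra to be $B$ and the ideal to be zero. Hence $\Phi\phi$ is a split epimorphism and $\Phi\phi'$ is a split monomorphism. The splittings lift to $\cD$, since $\Phi$ is full with nilpotent kernel.
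\end{proof}

\section{Passage to the factor group}

Let $q>1$ and write $r=bq'+s$ as in \eqref{digits}. An object of $\cK(C)$ gives, by restriction to $P$, an object of $\cD$ on which $C'$ acts. Thus $\Phi$ and $\Phi\Psi$ become functors $\cK(C)\to(\cK\boxtimes\cV)(C')$, and the first is symmetric monoidal.

When $q'>1$ there is a further invariant. Let $M$ be an object of $\cD$ with an action of $C'$. In the notation of Lemma \ref{dual}, the map $h\mapsto h_1h_0^{-1}$ is a $1$-cocycle on $C'$. It defines a class in $\mathrm{Ext}^1_{C'}(\Phi M,L_2\otimes\Phi M)$, that is, a stable morphism $V_{q'-1}\otimes\Phi M\to L_2\otimes\Phi M$. Applying $\Sigma$ gives a morphism
$$\xi_M:V_{q'-1}\otimes\Sigma\Phi M\to L_2\otimes\Sigma\Phi M.$$
By Lemma \ref{dual}, $\xi$ is natural in $M$ and satisfies the Leibniz rule $\xi_{M\otimes M'}=\xi_M\otimes1+1\otimes\xi_{M'}$. We call $(\Sigma\Phi M,\xi_M)$ the \emph{pair} of $M$. Pairs, with the morphisms that commute with $\xi$, form a Krull--Schmidt category.

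\begin{lemma}\label{strings}
Let $\mathcal T:\Rep P\to\cD$ be an additive functor such that $\Phi\mathcal T(V_a)$ and $\Phi\mathcal T(V_{a+1})$ never have a common simple summand. Then, as objects with $C'$-action,
$$\Phi\mathcal T(V_r)\cong\Phi\mathcal T(V_{b+1})\otimes V_s\ \oplus\ \Phi\mathcal T(V_b)\otimes V_{q'-s}.$$
If $q'>1$, $p\nmid s$, and $\mathcal T$ is non-zero on the inclusion $V_b\to V_{b+1}$, then $\xi_{\mathcal T(V_r)}$ has a non-zero component from the second summand to the first.
\end{lemma}

\begin{proof}
Put $x=g-1$, so that $V_r=K[x]/(x^r)$ and $KP=K[x^{q'}]$. Over $P$ we have $V_r=U_0\oplus\dots\oplus U_{q'-1}$, where $U_j$ is generated by $x^j$. Here $U_j\cong V_{b+1}$ for $j<s$, and $U_j\cong V_b$ for $j\geq s$.

The element $x$ maps $U_j$ isomorphically to $U_{j+1}$, with the exception of $U_{s-1}\to U_s$ and $U_{q'-1}\to U_0$. For $0<s<q'$ these are the surjection $V_{b+1}\to V_b$ and the inclusion $V_b\to V_{b+1}$. For $s=0$ or $q'$ there is just one exception, an endomorphism of some $V_a$ that factors through $V_{a-1}$. The functor $\Phi\mathcal T$ kills all the exceptional maps, which gives the formula.

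If $\mathcal T$ takes the inclusion to $(0,f_1)$, the relevant component of the extension class is the product of $f_1$ and the class of $0\to V_s\to V_{q'}\to V_{q'-s}\to0$. The latter is a stable isomorphism $\Omega V_{q'-s}\to V_s$, and it survives $\Sigma$ when $p\nmid s$.
\end{proof}

The lemma applies to the quotient functor and to each $\Psi_c$. It gives
\begin{align}
\Phi(V_r)&=L_{b+1}\otimes V_s\ \oplus\ L_b\otimes V_{q'-s},\label{PhiV}\\
\Phi\Psi_c(V_r)&=\theta^{c-1}L_{b+1+c-p}\otimes V_s\ \oplus\ \theta^{c-1}L_{b+c-p}\otimes V_{q'-s}.\label{PsiV}
\end{align}
Equation \eqref{PhiV} is a categorical counterpart of \cite[Proposition 4.6]{BJ1}. It shows that $\Sigma\Phi$ kills $V_r$ when $p\mid r$. Also, each simple summand $L_a\boxtimes V_t$ of $\Sigma\Phi(V_r)$ has $a+t\equiv r+1\pmod2$. Hence $\Sigma\Phi$ kills all maps between $V_r$ and $V_{r+1}$, and these generate the non-isomorphisms between indecomposables. Therefore $\Sigma\Phi=\omega\Sigma$ for a tensor functor
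$$\omega:\cK\boxtimes\cS(C)\to\cK\boxtimes\cV\boxtimes\cS(C').$$
For $q'>1$, every object $Y$ of $\cK\boxtimes\cS(C)$ consequently has a well-defined pair $(\omega Y,\xi_Y)$.

In general $\omega$ is not injective on Grothendieck rings, and the purpose of $\xi$ is to repair this. For $q'>1$, call a simple object $X\boxtimes V_r$ \emph{extreme} if $r<q'$ or $r>q-q'$. For $q'=1$, where $\omega$ is the identity, call all simple objects extreme. Integral combinations of extreme objects are also called extreme. By \eqref{PhiV}, $\omega$ takes distinct extreme simple objects to distinct simple objects. It is therefore injective on extreme elements. For $A\in R_{KC'}$, the element $\eps^kA$ is extreme and
\begin{equation}\label{extreme}
\omega(\eps^kA)=(-\theta)^k\boxtimes A.
\end{equation}

Let $q'>1$. An extreme simple object has $\xi=0$. For any other simple object, $\omega Y$ has two non-isomorphic simple summands, and $\xi_Y$ links them by Lemma \ref{strings}. So the simple objects have indecomposable, pairwise non-isomorphic pairs. It follows that an object is determined by its pair. It also follows that a summand of such a pair is the pair of a summand of the object, and that the latter is extreme if its $\xi$ is zero.

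Define an additive map $\Upsilon$, from the Green ring of $\cK(C)$ to the Grothendieck ring of $\cK\boxtimes\cS(C)$, by
$$\Upsilon(X\otimes V_r)=\iota_X\boxtimes\sum_cm_c(X)V_{q-1}^{c-1}V_{r-(p-c)q'}.$$
By \eqref{Psiformula}, \eqref{PhiV} and \eqref{PsiV}, we have $\omega\Upsilon(Z)=\Sigma\Phi\Psi Z$.

\begin{proposition}\label{primitives}
Let $q\geq1$ and let $Z$ lie in $\cK(C)$. The primitive subobject of $\Sigma\A(Z)$ has the form $\bigoplus_{k\geq0}\Pi_k(Z)$, with $\Pi_k(Z)$ in degree $p^k$ and $\Pi_0(Z)=\Sigma Z$. The product induces an isomorphism
\begin{equation}\label{product}
\bigotimes_{k\geq0}\A(\Pi_k(Z))\cong\Sigma\A(Z).
\end{equation}
Each $\Pi_k$ is additive. If $q>1$ and $k\geq1$, then
\begin{equation}\label{Pirec}
\omega\Pi_k(Z)=\Pi_k(\Phi Z)+\Pi_{k-1}(\Phi\Psi Z),
\end{equation}
and $\Pi_k(Z)-[k=1]\Upsilon(Z)$ is extreme.
\end{proposition}

\begin{proof}
We use induction on $q$, for all $\cK$ at once. The case $q=1$ is trivial. For $q>1$, the isomorphism in Proposition \ref{splitting} is natural and so commutes with $g$. Thus
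$$\omega\Sigma\A(Z)\cong\Sigma\A(\Phi Z)\otimes\Sigma\A(\Phi\Psi Z),$$
with degrees in the second factor multiplied by $p$. The primitive subobject of a tensor product of connected graded bialgebras is the sum of those of the factors. This gives the additivity of $\Pi_k$. Since $\omega$ is exact and faithful, it also gives \eqref{product} and \eqref{Pirec} by induction. It remains to prove the last assertion, for which we may assume that $q'>1$.

In $\cD$, the morphism $\ba_n$ has second component zero. By Proposition \ref{splitting} and the uniqueness of split factorisations, we may identify $\A(Z)$ in $\cD$ with $\A(\Phi\hat Z)$ so that $\phi=(\phi_0,0)$, where $\phi_0$ is the canonical projection. As $\phi$ commutes with $C'$, each value of the cocycle on $\A(\Phi\hat Z)$ is the derivation that extends its value on $\Phi\hat Z$.

On $\A^n(\Phi\hat Z)$, such a derivation is a composite of three maps: the coproduct
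$$\Delta_1:\A^n(\Phi\hat Z)\to\Phi\hat Z\otimes\A^{n-1}(\Phi\hat Z),$$
the given map on the first factor, and the product. The first and third maps are $C'$-equivariant. Hence
$$\xi_{\A(Z)}=\mathrm{product}\circ(\xi_{\hat Z}\otimes1)\circ\Sigma\Delta_1.$$
In particular, $\xi$ vanishes on the primitive part of $\Sigma\A^n(\Phi\hat Z)$ for $n\geq2$. So $\Pi_k(Z)$ is extreme for $k\geq2$. Moreover the pair of $\Pi_1(Z)$ is the sum of the pair of $\Psi Z$ and a pair with $\xi=0$.

We must identify the pair of $\Psi Z$ with that of $\Upsilon(Z)$. By \eqref{Psiformula}, it is enough to compare the pairs of $\Psi_c(V_r)$ and $V_{q-1}^{c-1}V_{r-(p-c)q'}$. By what has just been proved, applied to $L_c\otimes V_r$, the former is the pair of some object of $\cS(C)$. Both have the underlying object obtained from \eqref{PsiV}. This is zero, or simple, or a sum of two simple objects whose factors in $\cV$ are $L_a$ and $L_{a+1}$ for some $a$. Such an underlying object determines the object of $\cS(C)$, unless $\{a,a+1\}=\{1,p-1\}$. The exception requires $p=3$ and $b=c=2$. There the only alternative is a sum of two extreme objects, so we need to show that $\xi\neq0$.

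By Lemma \ref{strings}, it suffices to show that $E_2$ is non-zero in $\cD$ on the inclusion $V_2\to V_3$. For $p=3$, the module $E_2(U)$ is $S^3(U)$ modulo cubes. Let $z_1,z_2,z_3$ be a permutation basis of $V_3$. Then $E_2(V_3)\cong V_1\oplus2V_3$, with $V_1$ spanned by $z_1z_2z_3$. The element $(z_1-z_2)^2(z_1+z_2+z_3)$ comes from $E_2(V_2)\cong V_2$, and its coefficient of $z_1z_2z_3$ is $-2$. Thus the map is the surjection $V_2\to V_1$ in $\cD$, which is non-zero.
\end{proof}

Taking logarithmic derivatives in \eqref{product}, for a $KC$-module $V$, gives
\begin{equation}\label{adamsA}
\Sigma\,\psi_\Lambda^n(V)=\sum_{k:\,p^k\mid n}p^k\,\psi_\A^{n/p^k}(\Pi_k(V)).
\end{equation}

\begin{lemma}\label{stable}
Let $q>1$.

\noindent{\rm(i)} For $Y$ in $\cK\boxtimes\cS(C)$, the element $\psi_\A^p(Y)$ is extreme. It is an integral combination of simple objects whose square is $1$.

\noindent{\rm(ii)} For $Y$ in $\cS(C)$ and $i\geq1$, we have $\psi_\A^{p^i}(Y)=\psi_\A^p(Y)$.
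\end{lemma}

\begin{proof}
(i) Write $Y^{\otimes p}=\bigoplus Y'\otimes M_{Y'}$ as in Lemma \ref{psip}, and suppose that $Y'$ is not extreme. Then $q'>1$ and $\xi_{Y'}\neq0$. By the Leibniz rule, $\xi_{Y^{\otimes p}}$ is a relative trace from $\mathfrak S_{p-1}$ to $\Sp$. By naturality, its component on $Y'\otimes M_{Y'}$ is $\xi_{Y'}\otimes\mathrm{id}$. Apply a linear functional taking the value $1$ on $\xi_{Y'}$. We find that the identity of $M_{Y'}$ is a relative trace from $\mathfrak S_{p-1}$. By Higman's criterion, $M_{Y'}$ is projective.

Lemma \ref{psip} now shows that $\psi_\A^p(Y)$ is extreme. The second assertion follows by induction on $q$, starting from \eqref{base}, because $\omega\psi_\A^p(Y)=\psi_\A^p(\omega Y)$.

(ii) Let $Y=\Sigma V$. Use \eqref{adamsA} for $n=2,p,2p$, together with $\psi_\Lambda^{2p}=\psi^2\circ\psi_\Lambda^p$. This gives $\psi_\A^{2p}(Y)=\psi_\A^2(\psi_\A^p(Y))$. If $E^2=1$ then $\psi_\A^2(E)=\pm1$. So $\psi_\A^{2p}(Y)$ is an integer, by (i).

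Iterating $\omega$ and then applying $\beta$ gives a tensor functor $\cS(C)\to\cV$. Proposition \ref{cyclic}(ii), for $P$, gives $\psi_\A^{2p}(L_c)=c=\ad(L_c)$. Hence $\psi_\A^{2p}(Y)$ equals the degree $\tau$ of the polynomial $\A(Y,t)=\sum_n\A^n(Y)t^n$.

Let $\chi:R_{KC}/I\to\mathbb C$ be a ring homomorphism, and write $\chi\A(Y,t)=\prod_{j=1}^\tau(1+\alpha_jt)$. By \eqref{product} this divides $\chi\Lambda(V,t)$. The periodicity of $\psi_\Lambda^n(V)$ therefore shows that each non-zero $\alpha_j$ is a root of unity. Since $\sum_j\alpha_j^{2p}=\tau$, every $\alpha_j^{2p}$ equals $1$. As $p^i\equiv p\pmod{2p}$, we obtain $\chi\psi_\A^{p^i}(Y)=\chi\psi_\A^p(Y)$. The maps $\chi$ separate the elements of $R_{KC}/I$, because $\mathbb C\otimes R_{KC}$ is semisimple \cite{Gr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
For $Z$ in $\cK(C)$ put $\Gamma_0(Z)=0$, and for $i\geq1$ put
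$$\Gamma_i(Z)=p^i\,\Pi_i(Z)+\sum_{k<i}p^k\,\psi_\A^p(\Pi_k(Z)).$$
These are additive in $Z$. By \eqref{adamsA} and Lemma \ref{stable}(ii), $\Sigma\,\psi_\Lambda^{p^i}(V)=\Gamma_i(V)$. In view of Lemma \ref{reduce}, it is enough to prove that
\begin{equation}\label{goal}
\Gamma_i(X\otimes V_r)=\eps_X\boxtimes\sum_cm_c(X)\,\Theta_i(c,r)
\end{equation}
in the Grothendieck ring of $\cK\boxtimes\cS(C)$, for every $\cK$ and every simple $X$ in $\cK$. The theorem is the case $X=1$.

We use induction on $q$. For $q=1$, equation \eqref{goal} is \eqref{base}. Let $q>1$ and $Z=X\otimes V_r$. By Proposition \ref{primitives} and Lemma \ref{stable}(i), the element $\Gamma_i(Z)-[i=1]\,p\,\Upsilon(Z)$ is extreme. Its image under $\omega$ is
\begin{equation}\label{image}
\Gamma_i(\Phi Z)+p\,\Gamma_{i-1}(\Phi\Psi Z).
\end{equation}
Since $V_{q-1}\approx-\eps$, we have
$$\Upsilon(Z)=\eps_X\boxtimes\sum_cm_c(X)\,\eps^{c-1}V_{r-(p-c)q'}.$$
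This accounts for the last term of \eqref{Theta}.

Let $(a,t)$ be $(b+1,s)$ or $(b,q'-s)$. By \eqref{PhiV}, \eqref{PsiV} and \eqref{Psiformula}, each of these two choices contributes $(X\boxtimes L_a)\otimes V_t$ to $\Phi Z$ and $\bigoplus_cm_c(X)\,X_c\otimes V_t$ to $\Phi\Psi Z$, where $X_c=\iota_X\boxtimes\theta^{c-1}L_{a+c-p}$. We have
$$\beta(X\boxtimes L_a)=\sum_cm_c(X)\sum_{c'\in c*a}L_{c'},\qquad\beta(X_c)=L_{a+c-p}.$$
Whenever these objects occur and are non-zero, comparison of parities gives
$$\eps_{X\boxtimes L_a}=\eps_{X_c}=\eps_X\boxtimes(-\theta)^{a-1}.$$
By the inductive hypothesis and \eqref{Xi}, the contribution of $(a,t)$ to \eqref{image} is therefore
$$\eps_X\boxtimes(-\theta)^{a-1}\boxtimes\sum_cm_c(X)\,\Xi_i(c,a,t).$$
By \eqref{extreme}, this is the image of the extreme element $\eps_X\boxtimes\sum_cm_c(X)\,\eps^{a-1}\Xi_i(c,a,t)$. Since $\omega$ is injective on extreme elements, we obtain the first two terms of \eqref{Theta}. This proves \eqref{goal}.
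\end{proof}

\end{document}
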